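\documentclass{article}
\usepackage{amssymb,amsmath,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title{On the Support and the Area of Markovian Rough Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniformly subelliptic Dirichlet form with measurable coefficients on the
free step-$2$ nilpotent group defines a random rough path $\X$. Friz and
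Victoir proved a Stroock-Varadhan support theorem for differential equations
driven by $\X$, and Chevyrev and Ogrodnik extended it to every H\"older
exponent below $1/2$.

We give a short proof of the sharp result from the Gaussian heat kernel
bounds. It uses no translation of rough paths, no stopping times and no killed
process. We also shorten the proof of the Wong-Zakai theorem for $\X$, in which
the cancellation of areas turns out to be the symmetry of the heat kernel.
\end{abstract}

\section{Introduction}

Consider the equation $dY=V(Y)\,dX$ on $\R^e$, where $X$ is the diffusion on
$\R^d$ generated by $\sum_{i,j}\partial_i(a^{ij}\partial_j\,\cdot)$ and the
symmetric, uniformly elliptic matrix $a$ is merely measurable. In general $X$
is not a semimartingale, but Lyons' theory \cite{Ly98} gives the equation a
meaning once $X$ is supplied with an area. Such an area was obtained from
forward and backward martingales in \cite{LS99}; see also \cite{BHL02,Le06}.
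Friz and Victoir \cite{FV08} instead define path and area together, as a
symmetric diffusion $\X$ on the group $G=\R^d\oplus so(d)$.

Their paper culminates in a support theorem, conjectured by Lyons, and this is
the result we take as its main theorem. For $a$ depending only on the
$\R^d$-coordinate, they show that the step-$6$ lift of $\X$ has full support in
$\alpha$-H\"older topology when $\alpha<1/6$. They deduce the Stroock-Varadhan
description of the support of $Y$, in uniform topology and for
$\mathrm{Lip}^{6+\varepsilon}$ vector fields. The exponent was raised to $1/4$
in \cite[Chapter 16]{FV10}. Chevyrev and Ogrodnik \cite{CO18} then proved, for
general $a$ on $G$, that
\begin{equation}\label{main}
\X\text{ has full support in the geometric $\alpha$-H\"older paths from $\X_0$,
for every }\alpha<1/2 .
\end{equation}
Theirs is the simplest proof known to us, and we prove (\ref{main}) in the same
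generality.

All three proofs reach a target path $h$ by showing that the translate
$T_{-h}\X$ can be small. (The recent support criterion of \cite{BGN26} is also
based on translation.) The translate is not a symmetric diffusion, and in
general it is not even Markov. To handle it, \cite{CO18} develops tail estimates
through H\"older stopping times, and proves a transition estimate for
$T_{-h}\X$ by bounding cross-integrals and steering towards geodesic midpoints.
A block argument and the continuity of translation then finish the proof.

We keep the block argument of \cite{CO18} and dispense with the other steps.
The process is left as it is, and we ask it to visit balls of radius $n^{-1/2}$
centred along the target at the times $k/n$, as in the classical chaining proof
of Gaussian lower bounds \cite{FS86}. The point is that it suffices to keep $\X$
\emph{bounded} in a slightly stronger H\"older norm. Closeness to the target
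then follows by interpolation, a tool which is needed anyway to see that $\X$ is
geometric.

The other long argument in \cite{FV08} is the Wong-Zakai theorem, which
identifies the area of $\X$ as the limit of polygonal areas. There the required
cancellation is found by a computation with the Dirichlet form, and made locally
uniform by De Giorgi-Moser-Nash regularity, compactness and truncation. We
replace these steps by one estimate, Proposition \ref{cancel}, which is
quantitative and uniform in $a$ and in the starting point. The idea of playing
reversibility against the antisymmetry of the area is due to \cite{LS99,BHL02},
where it is implemented with martingales. The symmetrization we use is familiar
from reversible random media \cite{DFGW89}.

Section 2 lists the results we quote; no lemma of \cite{FV08} or \cite{CO18} is
used. Section 3 and Section 4.1 reprove the standard H\"older estimates.
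Section 4.2 contains the Wong-Zakai theorem. Section 5, which does not depend on
it, contains the main result, Theorem \ref{support}, and its corollaries. For
completeness, Section 6 derives the large deviation principle of \cite{FV08}
from the same H\"older estimates and Ram\'{\i}rez's formula. We claim no novelty
for that section.

\begin{notation}
The product on $G=\R^d\oplus so(d)$ is $x*y=x+y+\frac12[x,y]$, where
$[x,y]=\pi_1x\otimes\pi_1y-\pi_1y\otimes\pi_1x$ and $\pi_1,\pi_2$ are the two
projections. Thus $x^{-1}=-x$, and $so(d)$ is central. We write $\|\cdot\|$ for
the Carnot-Carath\'eodory norm, $d(x,y)=\|x^{-1}*y\|$ for the distance, and
$B(x,r)$ for its balls. For paths in $G$ we put $\x_{s,t}=\x_s^{-1}*\x_t$ and
\[
\|\x\|_{\alpha;[u,v]}=\sup_{u\le s<t\le v}\frac{d(\x_s,\x_t)}{(t-s)^\alpha},
\qquad
d_\alpha(\x,\y)=\sup_{0\le s<t\le1}\frac{d(\x_{s,t},\y_{s,t})}{(t-s)^\alpha},
\]
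with $\|\x\|_\alpha=\|\x\|_{\alpha;[0,1]}$. A dissection
$D=\{0=t_0<\dots<t_n=1\}$ has steps $\delta_i=t_{i+1}-t_i$ and mesh
$|D|=\max_i\delta_i$. Unless stated otherwise, the positive constants $c,C$
depend only on the dimension, the ellipticity constant $\Lambda$ and the
H\"older exponents. In particular they do not depend on $a$, on the starting
point or on $D$.
\end{notation}

\section{The Group and its Heat Kernels}

We first recall the geometry of $G$, see \cite[Chapter 7]{FV10}. An absolutely
continuous path $h:[0,1]\to\R^d$ has the lift
$S(h)_t=(h_t-h_0,\frac12\int_0^t[h_r-h_0,dh_r])$. The norm $\|g\|$ is the least
length of a path $h$ with $S(h)_1=g$, and the minimum is attained. Hence
\begin{equation}\label{lift}
\|S(h)_{s,t}\|\le\int_s^t|\dot h_r|\,dr\le\|\dot h\|_{L^2}\,(t-s)^{1/2}.
\end{equation}
The norm is continuous and comparable to $|\pi_1g|+|\pi_2g|^{1/2}$, so closed
balls are compact. Lebesgue measure $m$ is a Haar measure, and
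$m(B(x,r))=m(B(0,1))\,r^Q$ with $Q=d^2$. Consequently
\begin{equation}\label{gauss}
\int_G e^{-\lambda d(x,y)^2}\,dy=C\lambda^{-Q/2},\qquad\lambda>0.
\end{equation}

Let $U_if(x)=\partial_r f(x*re_i)|_{r=0}$. Let $\Xi(\Lambda)$ be the class of
measurable symmetric matrix fields $a$ on $G$ with
$\Lambda^{-1}I\le a\le\Lambda I$. For $a\in\Xi(\Lambda)$, the closure of
\[
\mathcal E^a(f,g)=\sum_{i,j=1}^d\int_G a^{ij}\,U_if\,U_jg\,dm,\qquad
f,g\in C_c^\infty(G),
\]
defines a self-adjoint contraction semigroup $(P_t)$ on $L^2(m)$. The following
Aronson-type estimate is the starting point of \cite{FV08} and \cite{CO18} as
well. It is our only analytic input until Section 6.

\begin{theorem}[\cite{SS91,St96}]\label{heat}
The semigroup has a continuous, symmetric transition probability density
$p_t(x,y)$, and for all $t>0$ and $x,y\in G$,
\[
C^{-1}t^{-Q/2}e^{-Cd(x,y)^2/t}\le p_t(x,y)\le Ct^{-Q/2}e^{-d(x,y)^2/(Ct)}.
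\]
\end{theorem}

Let $\X$ be the Markov process with this density, and write $\PP^x=\PP^{a,x}$
for its law when $\X_0=x$. Put $X=\pi_1\X$ and $A_{s,t}=\pi_2\X_{s,t}$. The
upper bound, (\ref{gauss}) and the Markov property give
$\E^x\exp(c\,d(\X_s,\X_t)^2/(t-s))\le C$. Therefore, for all $q\ge1$,
\begin{equation}\label{moments}
\|d(\X_s,\X_t)\|_{L^q}\le C\sqrt{q(t-s)},\qquad \|A_{s,t}\|_{L^q}\le Cq(t-s).
\end{equation}
By Kolmogorov's criterion we may take $\X$ continuous.

Among continuous paths from $x$ with finite $\alpha$-H\"older norm, let
$\CC_x^\alpha$ be the $d_\alpha$-closure of $\{x*S(h):h\in C^1\}$. This is a
Polish space, denoted by $x*C_0^{0,\alpha}([0,1],G)$ in \cite{FV08}. For
$\alpha\in(1/3,1/2)$ its elements are the geometric $\alpha$-H\"older rough
paths. To pass from $\X$ to differential equations we use Lyons' continuity
theorems. The symbol $|\cdot|_\alpha$ denotes the H\"older seminorm of an
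$\R^e$-valued path.

\begin{theorem}[{\cite{Ly98}, \cite[Chapters 9 and 10]{FV10}}]\label{lyons}
Let $\alpha\in(1/3,1/2)$.
\begin{enumerate}
\item[(i)] For $N\ge2$, the map taking $x*S(h)$ to the step-$N$ lift of $h$
extends to a map $S_N$ on $\CC^\alpha_x$, continuous in $\alpha$-H\"older
topology.
\item[(ii)] Let $V_1,\dots,V_d$ be $\mathrm{Lip}^\gamma$ vector fields on
$\R^e$ with $\gamma>1/\alpha$. Let $y^h$ solve $dy=\sum_iV_i(y)\,dh^i$ from a
fixed point $y_0$. Then $x*S(h)\mapsto y^h$ extends to a map $\Phi$ on
$\CC_x^\alpha$, continuous in $\alpha$-H\"older topology, and
$|\Phi(\x)|_\alpha\le C_V(1+\|\x\|_\alpha)^{1/\alpha}$.
\end{enumerate}
\end{theorem}

\section{H\"older Estimates}

The statements of this section and of Section 4.1 are standard
\cite{FV06,FV10}. We include their proofs so that nothing is hidden in them.

\subsection{Gaussian Tails}

\begin{lemma}\label{kolm}
Let $\beta\in(0,1/2)$, and let $Z$ be a continuous $G$-valued process on $[0,1]$
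with $\|d(Z_s,Z_t)\|_{L^q}\le M\sqrt{q(t-s)}$ for all $s<t$ and $q\ge1$. Then
$\E\exp(c\|Z\|_\beta^2/M^2)\le2$.
\end{lemma}

\begin{proof}
Let $\Delta_j=\max_kd(Z_{k2^{-j}},Z_{(k+1)2^{-j}})$. Dyadic approximation of
$s$ and $t$ gives $d(Z_s,Z_t)\le2\sum_{j\ge n}\Delta_j$ when $t-s\le2^{-n}$.
Hence $\|Z\|_\beta\le4\sum_{j\ge0}2^{j\beta}\Delta_j$. Since
$\|\Delta_j\|_{L^q}\le M\sqrt q\,2^{j/q-j/2}$, the $L^q$-norm of this sum is at
most $CM\sqrt q$ for $q\ge4/(1-2\beta)$, and hence for all $q\ge1$. Now expand
the exponential.
\end{proof}

\begin{corollary}\label{fernique}
For $\beta\in(0,1/2)$, $x\in G$ and $\delta,R>0$,
\[
\PP^x\big(\|\X\|_{\beta;[0,\delta]}>R\big)\le
2\exp\big(-cR^2/\delta^{1-2\beta}\big).
\]
\end{corollary}

\begin{proof}
By (\ref{moments}), the lemma applies to $Z_t=\X_{\delta t}$ with
$M=C\sqrt\delta$. Moreover $\|Z\|_\beta=\delta^\beta\|\X\|_{\beta;[0,\delta]}$.
\end{proof}

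\subsection{Gluing and Interpolation}

\begin{lemma}\label{glue}
Suppose that $d(\x_s,\x_t)\le K|t-s|^\beta$ whenever $s,t$ both belong to a
dissection $D$, and whenever they lie in the same interval of $D$. Then this
holds for all $s,t$ with $3K$ in place of $K$. For a random path, the same is
true of $\|d(\x_s,\x_t)\|_{L^q}$.
\end{lemma}

\begin{proof}
Cut $[s,t]$ at its first and last points in $D$ and use the triangle inequality.
\end{proof}

\begin{lemma}\label{interp}
Given $0\le\alpha<\beta\le1/2$ and $K,\varepsilon>0$, there is $\eta>0$ with the
following property. If $\|\x\|_\beta,\|\y\|_\beta\le K$, and
$d(\x_t,\y_t)\le\eta$ at the points of some dissection of mesh at most $\eta$,
then $d_\alpha(\x,\y)\le\varepsilon$.
\end{lemma}

\begin{proof}
The path $u_t=\x_t^{-1}*\y_t$ satisfies $\|u_t\|\le\eta+2K\eta^\beta$ for all
$t$. With $g=\x_{s,t}$ we have
\[
d(\x_{s,t},\y_{s,t})=\|g^{-1}*u_s^{-1}*g*u_t\|.
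\]
The right side is continuous in $(g,u_s,u_t)$ and vanishes when $u_s=u_t=0$,
and $g$ lies in the compact set $\{\|g\|\le K\}$. So $d_0(\x,\y)\to0$ as
$\eta\to0$, uniformly in $\x,\y$. Since also
$d(\x_{s,t},\y_{s,t})\le2K(t-s)^\beta$, we conclude from
$d_\alpha\le d_0^{1-\alpha/\beta}(2K)^{\alpha/\beta}$.
\end{proof}

In particular, a sequence which is bounded in $\beta$-H\"older norm and
converges pointwise also converges in $d_\alpha$.

\section{Approximations}

\subsection{Approximation by Geodesics}

\begin{lemma}\label{geo}
Let $0\le\alpha<\beta\le1/2$. If $\x_0=x$ and $\|\x\|_\beta<\infty$, then
$\x\in\CC_x^\alpha$. In particular $\PP^x(\CC_x^\alpha)=1$ for all
$\alpha\in[0,1/2)$.
\end{lemma}

\begin{proof}
If $h$ is Lipschitz, choose $h^n\in C^1$ with $\dot h^n\to\dot h$ in $L^2$. Then
$S(h^n)\to S(h)$ pointwise, so $x*S(h)\in\CC_x^\alpha$ by (\ref{lift}) and Lemma
\ref{interp}. For general $\x$, join the points $\x_{k/n}$ by geodesics run at
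constant speed. The resulting path has the form $x*S(h)$ with $h$ Lipschitz. Its
$\beta$-H\"older norm is at most $3\|\x\|_\beta$ by Lemma \ref{glue}, so it
converges to $\x$ in $d_\alpha$ by Lemma \ref{interp}. The last claim follows
from Corollary \ref{fernique}.
\end{proof}

\subsection{Approximation by Chords: Wong-Zakai}

Let $X^D$ be the piecewise linear interpolation of $X$ along $D$. Put
$\X^D=\X_0*S(X^D)$ and $A_i=A_{t_i,t_{i+1}}$. A chord has no area, so
$\X_{t_i,t_{i+1}}=\X^D_{t_i,t_{i+1}}*A_i$. The $A_i$ are central, and therefore
\begin{equation}\label{areas}
\X_{t_j,t_k}=\X^D_{t_j,t_k}*\sum_{j\le i<k}A_i .
\end{equation}
As in \cite{FV08}, the task is to show that this sum is small, although each
$A_i$ is of size $\delta_i$.

\paragraph{The Cancellation}

\begin{proposition}\label{cancel}
For all $z\in G$ and $t,\delta>0$ we have
$|\E^zA_{t,t+\delta}|\le C\delta\,(\delta/t)^{1/4}$.
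\end{proposition}

\begin{proof}
Let $f=p_t(z,\cdot)$ and $F(x,y)=f(x)-f(y)$. The measure
$\mu(dx,dy)=p_\delta(x,y)\,dx\,dy$ is symmetric, with marginals $m$. The
function $A(x,y)=\pi_2(x^{-1}*y)$ is antisymmetric. Hence
\[
\E^zA_{t,t+\delta}=\int f(x)A(x,y)\,d\mu=\frac12\int FA\,d\mu ,
\]
and H\"older's inequality gives
\[
|\E^zA_{t,t+\delta}|\le\Big(\int F^2\,d\mu\Big)^{1/4}
\Big(\int|F|^{2/3}|A|^{4/3}\,d\mu\Big)^{3/4}.
\]
For the first factor, write $f=P_{t/2}\varphi$ with $\varphi=p_{t/2}(z,\cdot)$,
so that $\|\varphi\|_{L^2}^2=p_t(z,z)$. Since
$e^{-\lambda t}(1-e^{-\lambda\delta})\le\delta/t$ for $\lambda\ge0$, the
spectral theorem yields
\[
\int F^2\,d\mu=2\langle\varphi,P_t(1-P_\delta)\varphi\rangle
\le2(\delta/t)\,p_t(z,z)\le C(\delta/t)\,t^{-Q/2}.
\]
For the second factor, use $|F|^{2/3}\le f(x)^{2/3}+f(y)^{2/3}$, followed by
(\ref{moments}), the upper heat kernel bound and (\ref{gauss}):
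\[
\int|F|^{2/3}|A|^{4/3}\,d\mu\le2\int f(x)^{2/3}\,\E^x|A_{0,\delta}|^{4/3}\,dx
\le C\delta^{4/3}\,t^{Q/6}.
\]
In the product, the factors $t^{-Q/8}$ and $t^{Q/8}$ cancel.
\end{proof}

\begin{corollary}\label{sum}
For all $D$ and $k$ we have $\E^x|\sum_{i<k}A_i|^2\le C|D|^{1/5}$.
\end{corollary}

\begin{proof}
Put $\sigma=|D|^{1/5}$ and let $i\le j$. If $t_j-t_{i+1}\ge\sigma$, the Markov
property at time $t_{i+1}$, Proposition \ref{cancel} and (\ref{moments}) give
\[
|\E^x(A_i\cdot A_j)|\le C\delta_i\delta_j(|D|/\sigma)^{1/4}
=C\sigma\delta_i\delta_j.
\]
These pairs contribute at most $C\sigma$. For the other pairs,
$|\E^x(A_i\cdot A_j)|\le C\delta_i\delta_j$ by (\ref{moments}). For fixed $i$,
the corresponding $\delta_j$ add up to at most $\sigma+2|D|\le3\sigma$.
\end{proof}

\paragraph{Convergence in H\"older Topology}

\begin{theorem}\label{wz}
Let $\alpha\in[0,1/2)$ and $q\in[1,\infty)$. Then $\E^x\exp(c\|\X^D\|_\alpha^2)\le2$
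for all $D$, and
\[
\sup_{a\in\Xi(\Lambda),\,x\in G}
\big\|d_\alpha(S(X^D),\X)\big\|_{L^q(\PP^{a,x})}\to0\qquad\text{as }|D|\to0 .
\]
\end{theorem}

\begin{proof}
Fix $\beta\in(\alpha,1/2)$. For $s<t$ in $[t_i,t_{i+1}]$ we have
$d(\X^D_s,\X^D_t)=(t-s)|X_{t_{i+1}}-X_{t_i}|/\delta_i$. For $s=t_j<t=t_k$,
(\ref{areas}) gives
\[
d(\X_s^D,\X_t^D)\le d(\X_s,\X_t)+C\Big(\sum_{j\le i<k}|A_i|\Big)^{1/2}.
\]
In both cases (\ref{moments}) and Minkowski's inequality bound the $L^r$-norm by
$C\sqrt{r(t-s)}$, for every $r\ge1$. Lemmas \ref{glue} and \ref{kolm} now give
$\E^x\exp(c\|\X^D\|_\beta^2)\le2$, and with it the first claim.

Next, for $t\in[t_k,t_{k+1}]$, (\ref{areas}) and Corollary \ref{sum} give
\[
\E^xd(\X^D_t,\X_t)\le C|D|^{1/2}+C\,\E^x\Big|\sum_{i<k}A_i\Big|^{1/2}
\le C|D|^{1/20}.
\]
Given $K$ and $\varepsilon$, take $\eta$ from Lemma \ref{interp} and fix a
dissection of mesh at most $\eta$, with $\ell$ points say. Then
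\[
\PP^x\big(d_\alpha(\X^D,\X)>\varepsilon\big)\le
4e^{-cK^2}+C\ell\,\eta^{-1}|D|^{1/20}.
\]
Letting $|D|\to0$ and then $K\to\infty$ gives convergence in probability,
uniformly in $a$ and $x$. Finally,
$d_\alpha(\X^D,\X)\le\|\X^D\|_\beta+\|\X\|_\beta$ is uniformly bounded in
$L^{2q}$, so the convergence holds in $L^q$.
\end{proof}

\begin{corollary}
Let $V_1,\dots,V_d$ be $\mathrm{Lip}^\gamma$ with $\gamma>2$, let $Y=\Phi(\X)$,
and let $Y^D$ solve the ordinary differential equation driven by $X^D$. Then
$|Y-Y^D|_\alpha\to0$ in $L^q(\PP^x)$ as $|D|\to0$, for all $\alpha<1/2$ and
$q<\infty$.
\end{corollary}

\begin{proof}
We may assume $\alpha>\max(1/3,1/\gamma)$. Theorems \ref{lyons} and \ref{wz}
give convergence in probability, together with uniform bounds on all moments.
\end{proof}

\section{Support Theorems}

\subsection{Support of the Rough Path}

\begin{proposition}\label{tube}
Let $\alpha\in[0,1/2)$ and $L,\varepsilon>0$. There is
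$c_{\ref{tube}}=c_{\ref{tube}}(\alpha,L,\varepsilon,\Lambda)>0$ such that, for
every $a\in\Xi(\Lambda)$ and every path $\h$ in $G$ with $\|\h\|_{1/2}\le L$,
\[
\PP^{a,\h_0}\big(d_\alpha(\X,\h)\le\varepsilon\big)\ge c_{\ref{tube}}.
\]
\end{proposition}

\begin{proof}
Fix $\beta\in(\alpha,1/2)$. For an integer $n$, put $\delta=1/n$, $t_k=k\delta$
and $B_k=B(\h_{t_k},\sqrt\delta)$. Any point of $B_k$ is within
$(L+2)\sqrt\delta$ of any point of $B_{k+1}$. So the lower heat kernel bound
gives, for $y\in B_k$,
\[
\PP^y(\X_\delta\in B_{k+1})\ge m(B_{k+1})\,C^{-1}\delta^{-Q/2}e^{-C(L+2)^2}
=:2\kappa,
\]
where $\kappa>0$ does not depend on $n$. By Corollary \ref{fernique}, for large
$n$ we have $\PP^y(\|\X\|_{\beta;[0,\delta]}>1)\le\kappa$ for all $y$.
Subtracting, and using the Markov property at the times $t_k$, we see that the
event
\[
E=\bigcap_{k=0}^{n-1}\big\{\X_{t_{k+1}}\in B_{k+1},\
\|\X\|_{\beta;[t_k,t_{k+1}]}\le1\big\}
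\]
has probability at least $\kappa^n$.

On $E$, any two grid points $s<t$ satisfy
\[
d(\X_s,\X_t)\le L(t-s)^{1/2}+2\sqrt\delta\le(L+2)(t-s)^\beta .
\]
By Lemma \ref{glue}, $\|\X\|_\beta\le K:=3(L+2)$ on $E$, whatever the value of
$n$. Also $\|\h\|_\beta\le K$, and $d(\X_{t_k},\h_{t_k})\le n^{-1/2}$ for all
$k$. Take $\eta$ from Lemma \ref{interp}, and $n$ so large that in addition
$n^{-1/2}\le\eta$. Then $d_\alpha(\X,\h)\le\varepsilon$ on $E$.
\end{proof}

\begin{theorem}\label{support}
For every $a\in\Xi(\Lambda)$, $x\in G$ and $\alpha\in[0,1/2)$, the support of
$\PP^{a,x}$ in $\alpha$-H\"older topology is $\CC_x^\alpha$.
\end{theorem}

\begin{proof}
The closed set $\CC_x^\alpha$ has full measure by Lemma \ref{geo}. By
(\ref{lift}) and Proposition \ref{tube}, each path $x*S(h)$ with $h\in C^1$ lies
in the support. These paths are dense in $\CC_x^\alpha$.
\end{proof}

\begin{remark}
By (\ref{lift}), the lower bound of Proposition \ref{tube} is uniform in $a$,
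in $x$, and over lifts of paths with $\|\dot h\|_{L^2}\le L$. The proof never
uses that $G$ has step $2$, and it applies unchanged on the free step-$N$ group,
with $Q$ its homogeneous dimension. We thus recover the support theorem of
\cite{CO18} with all its uniformity. That paper also gives an explicit small
ball estimate for the translated process, which we neither need nor reprove.
\end{remark}

\subsection{Support of Lifts and of Solutions}

\begin{corollary}[Stroock-Varadhan]\label{sv}
Let $a\in\Xi(\Lambda)$, $x\in G$ and $\alpha\in[0,1/2)$. In $\alpha$-H\"older
topology the following hold.
\begin{enumerate}
\item[(i)] For every $N\ge2$, the support of the law of $S_N(\X)$ is the closure
of the step-$N$ lifts of $C^1$ paths.
\item[(ii)] For $\mathrm{Lip}^\gamma$ vector fields with $\gamma>2$, the support
of the law of $Y=\Phi(\X)$ is the closure of
$\{y^h:h\in C^1([0,1],\R^d)\}$.
\end{enumerate}
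\end{corollary}

\begin{proof}
Choose $\alpha'\in(1/3,1/2)$ with $\alpha'>\alpha$ and, for (ii),
$\alpha'>1/\gamma$. By Theorem \ref{lyons}, $S_N$ and $\Phi$ are continuous from
$\CC_x^{\alpha'}$ to the $\alpha$-H\"older topology. Under a continuous map, the
image of a measure of full support has as its support the closure of the image
of any dense set. Now apply Theorem \ref{support}.
\end{proof}

The support theorems of \cite{FV08} are the special cases $N=6$, $\alpha<1/6$
of (i) and $\alpha=0$, $\gamma>6$ of (ii).

\section{Large Deviations}

Nothing above depends on this section. Let $d^a$ be the intrinsic metric of
$\mathcal E^a$, which is Lipschitz equivalent to $d$. Like \cite{FV08}, we quote
the sharp upper bound of \cite{St96} and the short time formula of Ram\'{\i}rez
\cite{Ra01}: for every $\theta>4$ and all $x,y\in G$,
\begin{equation}\label{short}
p_t(x,y)\le C_\theta\,t^{-Q/2}e^{-d^a(x,y)^2/(\theta t)},\qquad
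\lim_{t\to0}4t\log p_t(x,y)=-d^a(x,y)^2 .
\end{equation}
Put $I_D(\x)=\sum_id^a(\x_{t_i},\x_{t_{i+1}})^2/\delta_i$ and $I^a=\sup_DI_D$.
For continuous $\x$, the sum $I_D(\x)$ increases under refinement and is
continuous in the points of $D$. So $I^a$ is also the limit of $I_D$ as
$|D|\to0$, and the supremum may be restricted to rational dissections.

\begin{theorem}
For $\alpha\in[0,1/2)$, the laws of $(\X_{\varepsilon t})_{t\in[0,1]}$ under
$\PP^{a,x}$ satisfy a large deviation principle on $\CC_x^\alpha$ as
$\varepsilon\to0$, with speed $1/(4\varepsilon)$ and good rate function $I^a$.
\end{theorem}

\begin{proof}
Fix $D$ and regard $I_D$ as a function on $G^n$. It is continuous, with compact
level sets, and $e^{-I_D}$ is integrable. The density $f_\varepsilon$ of
$(\X_{\varepsilon t_1},\dots,\X_{\varepsilon t_n})$ is a product of heat
kernels. By (\ref{short}), $4\varepsilon\log f_\varepsilon\to-I_D$ pointwise.
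If $O$ is open and $\ell>\inf_OI_D$, Fatou's lemma on $O\cap\{I_D<\ell\}$ gives
$e^{\ell/(4\varepsilon)}\int_Of_\varepsilon\to\infty$. If $F$ is closed,
$\ell=\inf_FI_D$ and $\theta\varepsilon<1$, then
\[
\int_Ff_\varepsilon\le C_{\theta,D}\,\varepsilon^{-nQ/2}\,
e^{\ell-\ell/(\theta\varepsilon)}\int_{G^n}e^{-I_D}.
\]
As $\theta>4$ is arbitrary, the finite-dimensional principles follow.

The Dawson-G\"artner theorem \cite[Theorem 4.6.1]{DZ98} gives the principle for
the values at rational times, in the product topology, with rate $\sup_DI_D$
over rational $D$. A point of finite rate extends to a $1/2$-H\"older path,
which lies in $\CC_x^\alpha$ by Lemma \ref{geo}. For $\beta\in(\alpha,1/2)$, the
set $\{\x_0=x,\ \|\x\|_\beta\le R\}$ is compact in $\CC_x^\alpha$ by the
Arzel\`a-Ascoli theorem and Lemmas \ref{interp} and \ref{geo}. By Corollary
\ref{fernique}, the rescaled process lies outside it with probability at most
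$2e^{-cR^2/\varepsilon}$. The laws are thus exponentially tight, and the inverse
contraction principle \cite[Lemma 4.1.5 and Theorem 4.2.4]{DZ98} transfers the
result to $\CC_x^\alpha$.
\end{proof}

By Theorem \ref{lyons} and the contraction principle, the solutions
$\Phi(\X_{\varepsilon\,\cdot})$ along $\mathrm{Lip}^\gamma$ vector fields,
$\gamma>2$, satisfy the Freidlin-Wentzell principle in the same topologies, with
good rate function $y\mapsto\inf\{I^a(\x):\Phi(\x)=y\}$.

\begin{thebibliography}{99}

\bibitem{BHL02}
R.~F. Bass, B.~M. Hambly and T.~J. Lyons.
Extending the Wong-Zakai theorem to reversible Markov processes.
\emph{J. Eur. Math. Soc.}, 4:237--269, 2002.

\bibitem{BGN26}
C.~Bellingeri, P.~Gassiat and H.~Nouaille.
Approximate transitivity of Young translation on rough paths.
arXiv:2605.30869, 2026.

\bibitem{CO18}
I.~Chevyrev and M.~Ogrodnik.
A support and density theorem for Markovian rough paths.
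\emph{Electron. J. Probab.}, 23, 2018. arXiv:1701.03002.

\bibitem{DFGW89}
A.~De Masi, P.~A. Ferrari, S.~Goldstein and W.~D. Wick.
An invariance principle for reversible Markov processes. Applications to random
motions in random environments.
\emph{J. Statist. Phys.}, 55:787--855, 1989.

\bibitem{DZ98}
A.~Dembo and O.~Zeitouni.
\emph{Large Deviations Techniques and Applications}.
Springer, second edition, 1998.

\bibitem{FS86}
E.~B. Fabes and D.~W. Stroock.
A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash.
\emph{Arch. Rational Mech. Anal.}, 96:327--338, 1986.

\bibitem{FV06}
P.~Friz and N.~Victoir.
A note on the notion of geometric rough paths.
\emph{Probab. Theory Related Fields}, 136:395--416, 2006.

\bibitem{FV08}
P.~Friz and N.~Victoir.
On uniformly subelliptic operators and stochastic area.
\emph{Probab. Theory Related Fields}, 142:475--523, 2008. arXiv:math/0609007.

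\bibitem{FV10}
P.~Friz and N.~Victoir.
\emph{Multidimensional Stochastic Processes as Rough Paths}.
Cambridge University Press, 2010.

\bibitem{Le06}
A.~Lejay.
Stochastic differential equations driven by processes generated by divergence
form operators I: a Wong-Zakai theorem.
\emph{ESAIM Probab. Stat.}, 10:356--379, 2006.

\bibitem{Ly98}
T.~Lyons.
Differential equations driven by rough signals.
\emph{Rev. Mat. Iberoamericana}, 14:215--310, 1998.

\bibitem{LS99}
T.~Lyons and L.~Stoica.
The limits of stochastic integrals of differential forms.
\emph{Ann. Probab.}, 27:1--49, 1999.

\bibitem{Ra01}
J.~A. Ram\'{\i}rez.
Short-time asymptotics in Dirichlet spaces.
\emph{Comm. Pure Appl. Math.}, 54:259--293, 2001.

\bibitem{SS91}
L.~Saloff-Coste and D.~W. Stroock.
Op\'erateurs uniform\'ement sous-elliptiques sur les groupes de Lie.
\emph{J. Funct. Anal.}, 98:97--121, 1991.

\bibitem{St96}
K.-T. Sturm.
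Analysis on local Dirichlet spaces. III. The parabolic Harnack inequality.
\emph{J. Math. Pures Appl.}, 75:273--297, 1996.

\end{thebibliography}

\end{document}
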